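\documentclass[10pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Stwo}{\mathbb{S}^2}
\newcommand{\p}{\partial}
\newcommand{\tp}{\overline{\partial}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ub}{\underline{u}}
\newcommand{\yb}{\underline{y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hb}{\underline{\mathcal{H}}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rect}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
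\newcommand{\dG}{d_{\Gamma}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\Lgeo}{\Lambda_{\mathrm{geo}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title{A Small-Forcing Approach to the Characteristic Initial Value Problem\\ for the 3D Compressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Speck and Yu: admissible smooth data for the $3D$ compressible Euler equations on two transversally intersecting sound cones launch a unique smooth solution in a future neighborhood of both cones. The neighborhood carries a double-null foliation, and the solution obeys energy estimates that gain one derivative for the vorticity and the entropy. The error of a formal solution vanishes to infinite order on the cones. Cut off to a thin layer, it becomes a small forcing term, which the ordinary Cauchy problem removes along the whole length of the cones. No bootstrap argument for the geometry is needed. The width of the neighborhood depends only on six derivatives of the fluid on the cones and on the $C^3$ geometry of the cones. We obtain the gain of a derivative, at every order, from the flat div-curl identity.
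\\[6pt]
\textbf{Keywords:} characteristic initial value problem; compressible Euler equations; double-null foliation; symmetric hyperbolic systems; div-curl estimates
\\[6pt]
\textbf{Mathematics Subject Classification:} 35Q31; Secondary: 35L60, 76N10.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the $3D$ compressible Euler equations, with vorticity and entropy, when the data are posed on two sound cones that meet transversally in a sphere. Speck and Yu \cite{SY} recently solved this characteristic initial value problem (CharIVP). Our purpose is to give a much shorter proof of their main theorem, which informally says the following.

\begin{theorem}[Main theorem, heuristic version]
Take smooth data on the two cones that satisfy the constraints and the corner compatibility conditions, and whose first transversal derivatives stay finite. Then there is a unique smooth solution in a future neighborhood of the cones, and this neighborhood is covered by double-null coordinates. Its width is controlled by finitely many derivatives of the data. Sobolev regularity is propagated, including one extra derivative of the vorticity and the entropy.
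\end{theorem}

The precise statement is Theorem~\ref{T:main}, and Remark~\ref{R:compare} explains how it contains \cite[Theorem~14.1]{SY}. Theorem~\ref{T:cont} is the corresponding continuation criterion. The proof is simpler than that of \cite{SY} in four ways.

\begin{itemize}
\item \emph{Existence comes from a small-data Cauchy problem.} In \cite{SY}, the solution is first built near the initial sphere. It is then continued through a sequence of regions, by a bootstrap argument that couples the fluid to the acoustic geometry. We obtain the whole neighborhood from the standard $H^5(\R^3)$ estimate.
\item \emph{The transversal derivatives come from linear algebra.} On a sound cone, the symbol of the first-order system has a one-dimensional kernel. This fact gives the constraint, the transport equations, and the consistency of the jets at the corner.
\item \emph{The foliation is built for a metric that is already known.} This takes only the geodesic equation and the inverse function theorem. Connection coefficients do not appear.
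\item \emph{The energy estimates are proved after existence, on a fixed region.} We use the flat div-curl identity on slices of constant Cartesian time. The dangerous boundary term cancels because of the form of the same kernel.
\end{itemize}

We use no result of \cite{SY}. We also derive what we need of the wave-transport formulation of \cite{Speck} and of the integral identities of \cite{AS}, on which \cite{SY} relies. The classical facts that we quote are listed in Sect.\,\ref{SS:tools}.

\begin{remark}[The data are assumed]
As in \cite{SY}, admissible data are a hypothesis of the theorem. For the construction of data on a sound cone, see \cite{WYY}.
\end{remark}

\subsection{The Equations}

The unknown is $\Psi=(\rho,v,s)$, a function on a subset of $\R^{1+3}$ with values in $\R^5$. Here $\rho=\ln(\varrho/\bar\varrho)$ is the logarithm of the density $\varrho$ relative to a constant $\bar\varrho>0$, $v$ is the velocity, and $s$ is the entropy. The pressure is a given smooth function $\mathsf p(\varrho,s)$ with $\p_\varrho\mathsf p>0$. We regard $c:=\sqrt{\p_\varrho\mathsf p}$ and $q:=\varrho^{-1}\p_s\mathsf p$ as functions of $(\rho,s)\in\R^2$. With $B:=\p_t+v\cdot\nabla$, the equations are
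\begin{equation}\label{E:euler}
B\rho=-\dive v,\qquad Bv=-c^2\nabla\rho-q\nabla s,\qquad Bs=0 .
\end{equation}
The acoustical metric $g=g(\Psi)$ is given by
\[
g=-\dd t^2+c^{-2}|\dd x-v\,\dd t|^2,\qquad g^{-1}=-B\otimes B+c^2\textstyle\sum_{i=1}^3\p_i\otimes\p_i .
\]
A sound cone is a $g$-null hypersurface. \emph{Double-null coordinates} are coordinates $(u,\ub,\theta)\in\R^2\times\Stwo$ with
\begin{equation}\label{E:eik}
g^{-1}(\dd u,\dd u)=0,\qquad g^{-1}(\dd\ub,\dd\ub)=0,\qquad g^{-1}(\dd u,\dd\theta)=0 .
\end{equation}

\subsection{Further Context}

\subsubsection{Previous work on CharIVP}

Rendall \cite{Rendall} solved CharIVP for quasilinear wave equations near the intersection of the two hypersurfaces, by reducing it to the ordinary Cauchy problem. Luk \cite{Luk} reached a neighborhood of the entire hypersurfaces for the Einstein vacuum equations; see \cite{RSR,CWG} for higher dimensions. Cabet, Chru\'sciel and Tagne Wafo \cite{CCW} did the same for symmetric hyperbolic systems in a special doubly-null block form. These neighborhood theorems rest on energy estimates in double-null coordinates. For the Euler equations, Lisibach \cite{Lisibach} treated spherically symmetric barotropic flow. Without symmetry, \cite{SY} is the only earlier proof that we know. It is applied in \cite{AS2} to the construction of a Cauchy horizon.

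\subsubsection{Origins of the ideas used here}

The idea of extending the formal solution by Whitney's theorem, and solving away the future part of its error, is Rendall's. It is used in \cite{SY} near the initial sphere. What we add is the restriction of the error to a thin layer, together with the localization in Sect.\,\ref{S:exist}. That an approximate solution with a small error is close to an exact one, on a fixed time interval, is a familiar principle; see for instance \cite{Gues}. The recursion in Sect.\,\ref{S:jets} is the classical one of geometric optics \cite{Lax}, and the construction of eikonal functions from null geodesics is also classical.

The modified fluid variables of Sect.\,\ref{S:energy} and their equations are due to Luk and Speck \cite{LS} and Speck \cite{Speck}. Abbrescia and Speck \cite{AS} discovered that the boundary terms of the div-curl identity split into terms of good sign and terms with only tangential derivatives. We give a short derivation of this structure for null boundaries. In commuting only with Cartesian derivatives, we follow \cite{SY}.

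\subsection{Ideas of the Proof}

Let $\Gamma$ be the union of the cones, and write the equations as $\PP(\Psi)=0$. The data yield a smooth function $\Psi_*$ whose error $F=\PP(\Psi_*)$ vanishes to infinite order on $\Gamma$. Let $f$ be $F$ cut off to a layer of thickness $\varepsilon$ on the future side of $\Gamma$. Then $f$ is smooth and $\|f\|_{H^5}\lesssim\varepsilon^{1/2}$. Hence the Cauchy problem
\[
\PP(\Psi_*+w)=F-f,\qquad w=0\ \text{ at early times},
\]
has a small solution on a time interval that contains all of $\Gamma$. By causality $w$ should vanish on $\Gamma$, and $\Psi_*+w$ solves the Euler equations wherever $f=F$.

Two points need care. First, the cones have ends, around which the cutoff must be made smoothly. Second, $\Gamma$ need not be achronal, so $w$ could leave a neighborhood of $\Gamma$ and later strike $\Gamma$ from behind. We prevent this by discarding the distant part of $w$ at finitely many times, whose number does not depend on $\varepsilon$.

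\subsection{Paper Outline}

\begin{itemize}[itemsep=0pt]
\item Section~\ref{S:notation} fixes notation and puts the equations in symmetric form.
\item Section~\ref{S:geometry} defines the data and constructs double-null coordinates.
\item Section~\ref{S:jets} constructs the approximate solution $\Psi_*$.
\item Section~\ref{S:exist} proves existence.
\item Section~\ref{S:energy} proves the energy estimates.
\item Section~\ref{S:main} contains the main theorem and the continuation criterion.
\end{itemize}

\section{Notation and the Symmetric Form of the Equations}\label{S:notation}

\subsection{Notation and Classical Tools}\label{SS:tools}

We write $\nabla$ for the spatial gradient, $\p$ for the Cartesian spacetime gradient, and $I,J$ for spacetime multi-indices. On a hypersurface, $\tp$ is the tangential part of $\p$. Norms, distances and measures in $\R^{1+3}$ are Euclidean. A function is \emph{flat} on a set if it vanishes there with all its derivatives. All constants may depend on the equation of state. Beyond calculus, ODE theory, and the Sobolev embedding and extension theorems, we use the following.

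\begin{enumerate}[label=\textbf{(T\arabic*)},leftmargin=*]
\item\label{T1} \emph{The Cauchy problem} \cite{Kato}, \cite[Ch.~2]{Majda}. A quasilinear symmetric hyperbolic system $A^\alpha(\Psi)\p_\alpha\Psi=G$, with $G\in C_c^\infty(\R^{1+3})$ and $C_c^\infty$ data at a given time, has a unique local smooth solution. The solution continues as long as its $H^5(\R^3)$ norm stays bounded. For linear symmetric hyperbolic systems, supports spread no faster than the largest characteristic speed.

\item\label{T2} \emph{The Gagliardo--Nirenberg--Moser inequality} \cite[Ch.~13]{Taylor}. If $i_1+\dots+i_l\le m$, then
\[
\|\p^{i_1}Y\cdots\p^{i_l}Y\|_{L^2}\le C\|Y\|_{L^\infty}^{l-1}\|Y\|_{H^m}
\]
on Euclidean space. By Stein's extension theorem \cite[Ch.~VI]{Stein}, this also holds on a bounded Lipschitz domain, with $C$ depending on its Lipschitz character.

\item\label{T3} \emph{Whitney's theorem} \cite{Whitney}, \cite[Theorem~2.3.6]{Hormander}. Given continuous functions $\phi^I$ on a compact set $E$, put
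\[
R^I_m(p,p'):=|p-p'|^{|I|-m}\Big|\phi^I(p')-\sum_{|J|\le m-|I|}\phi^{I+J}(p)\frac{(p'-p)^J}{J!}\Big|,\qquad |I|\le m .
\]
Suppose that each $R^I_m$ tends to $0$ uniformly as $|p-p'|\to0$. Then some smooth $\phi$ has $\p^I\phi=\phi^I$ on $E$ for all $I$. Moreover, for each $m$, some $\phi\in C^m$ that is smooth off $E$ has $\p^I\phi=\phi^I$ on $E$ for $|I|\le m$, and $\|\phi\|_{C^m}\le C_m\max_{|I|\le m}(\sup|\phi^I|+\sup R^I_m)$.

\item\label{T4} \emph{Regularized distance} \cite[Ch.~VI]{Stein}. For a closed set $E$ there is a function $\Delta_E\approx\dist(\cdot,E)$, smooth off $E$, with $|\p^j\Delta_E|\le C_j\dist(\cdot,E)^{1-j}$. The constants do not depend on $E$.
\end{enumerate}

\subsection{The Symmetric Form}

For $z=(z_\rho,z_v,z_s)\in\R^5$, let $\pi(z):=cz_\rho+c^{-1}qz_s$. Equations \eqref{E:euler} are equivalent to $\pi(B\Psi)+c\dive v=0$, $Bv+c\,\pi(\nabla\Psi)=0$, $Bs=0$. Hence they are equivalent to
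\[
\PP(\Psi):=A^\alpha(\Psi)\p_\alpha\Psi=0,
\]
where, for a covector $\xi$ with spatial part $\vec\xi$, the symmetric matrix $A[\xi]:=A^\alpha\xi_\alpha$ is defined by
\begin{equation}\label{E:symbol}
z\cdot A[\xi]z=\xi(B)\big(\pi(z)^2+|z_v|^2+z_s^2\big)+2c\,\pi(z)\,\vec\xi\cdot z_v .
\end{equation}
Thus $A^0>0$, and $A[\xi]\ge0$ whenever $\xi(B)\ge c|\vec\xi|$. We call such $\xi$ \emph{future causal}.

Let $\xi$ be a conormal of a sound cone with $\xi(B)>0$. Then $\vec\xi=-c^{-1}\xi(B)\,n$ for a spatial unit vector $n$, and the cone is generated by $L:=B+cn$. From \eqref{E:symbol} we read off
\begin{equation}\label{E:kernel}
\ker A[\xi]=\R z_L,\quad z_L:=(1,cn,0),\qquad z_L\cdot A[\eta]z_L=2c^2\eta(L)\quad\text{for every covector }\eta .
\end{equation}

\begin{lemma}[Domain of dependence]\label{L:dod}
Let $\mathcal O$ be a bounded open set, and let $\Psi,w\in C^1(\overline{\mathcal O})$ satisfy $\PP(\Psi+w)=\PP(\Psi)$. Suppose that $\p\mathcal O$ is piecewise smooth near the support of $w$, and that at each smooth boundary point either $w=0$ or the outward conormal is future causal for $g(\Psi)$. Then $w=0$.
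\end{lemma}

\begin{proof}
We have
\begin{equation}\label{E:diff}
\PP(\Psi+w)-\PP(\Psi)=A^\alpha(\Psi)\p_\alpha w+\big(A^\alpha(\Psi+w)-A^\alpha(\Psi)\big)\p_\alpha(\Psi+w),
\end{equation}
and the last term is $O(|w|)$. For large $\lambda$, the vectorfield $e^{-\lambda t}\,w\cdot A^\alpha(\Psi)w$ therefore has divergence at most $-e^{-\lambda t}|w|^2$. Its outward flux is nonnegative, so $w=0$.
\end{proof}

\section{Characteristic Initial Data and the Acoustic Geometry}\label{S:geometry}

\subsection{The Data}

Fix $a,b>0$. For $0\le\delta\le\min(a,b)$, let
\[
Q_\delta:=\big(([0,\delta]\times[0,b])\cup([0,a]\times[0,\delta])\big)\times\Stwo,
\]
with coordinates $(u,\ub,\theta)$. The set $Q_0$ consists of two faces, $\{u=0\}$ and $\{\ub=0\}$.

\begin{definition}[Characteristic initial data]
These consist of an injective map $\iota:Q_0\to\R^{1+3}$ and a function $\mathring\Psi$ on $\Gamma:=\iota(Q_0)$, both smooth on each face, with the following properties.
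\begin{itemize}[itemsep=0pt]
\item The map $\iota$ embeds $\{u=0\}$ and $\{\ub=0\}$ as hypersurfaces $\HH$ and $\Hb$, which are transversal along their common sphere $\Sph_{0,0}$.
\item The vectorfields $\p_{\ub}\iota$ and $\p_u\iota$ are future-directed and $g(\mathring\Psi)$-normal to $\HH$ and $\Hb$ respectively. In particular, both hypersurfaces are sound cones.
\end{itemize}
\end{definition}

Near the corner, $\iota(u,0,\theta)+\iota(0,\ub,\theta)-\iota(0,0,\theta)$ is a local diffeomorphism that extends $\iota$. By compactness, $\iota$ is therefore bi-Lipschitz. The same formula and a partition of unity extend $\mathring\Psi$ to an element of $C_c^\infty(\R^{1+3})$. Let $\Lgeo$ be a bound for $a^{\pm1}$, $b^{\pm1}$, the $C^3$ norm of $\iota$ on each face, and the Lipschitz constant of $\iota^{-1}$. We write $\dG:=\dist(\cdot,\Gamma)$.

\subsection{Double-Null Coordinates}

\begin{lemma}[Inverse functions near a compact set]\label{L:ift}
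Let each of $N,N'$ be $\R^4$ or $\R^2\times\Stwo$. Let $X$ be a smooth map into $N'$ from the $C^{-1}$-neighborhood of a compact set $E\subset N$. Suppose that $C$ bounds $\|X\|_{C^2}$, $\sup_E|(\dd X)^{-1}|$, and the Lipschitz constant of $(X|_E)^{-1}$. Then $X$ maps the $r$-neighborhood of $E$ diffeomorphically onto a set containing the $r'$-neighborhood of $X(E)$. The inverse is Lipschitz and bounded in $C^2$. These bounds, and $r,r'>0$, depend only on $C$.
\end{lemma}

\begin{proof}
By the inverse function theorem, $X$ is a bi-Lipschitz diffeomorphism, with uniform bounds, on balls of a fixed radius $r_1$ about points of $E$. Let $r\le r_1/2$, and take two points of the $r$-neighborhood at distance $D$. If $D<r_1/2$, they lie in one such ball. Otherwise their images are at distance at least $(D-2r)/C-2Cr$, which exceeds $D/(2C)$ when $r$ is small.
\end{proof}

In the next proposition, $\Psi$ need not solve any equation.

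\begin{proposition}[Double-null coordinates for a given metric]\label{P:coords}
Let $\Psi\in C^\infty(\R^{1+3})$ satisfy $\Psi|_\Gamma=\mathring\Psi$ and $\|\Psi\|_{C^3}\le K$. There are $r,\delta_0>0$ and a smooth map $(u,\ub,\theta)$ on $\{\dG<4r\}$, equal to $\iota^{-1}$ on $\Gamma$, with the following properties. All constants, including $r$ and $\delta_0$, depend only on $K$ and $\Lgeo$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item The map is a bi-Lipschitz diffeomorphism onto an open set containing the $\delta_0$-neighborhood of $Q_{\delta_0}$. Both it and its inverse $\Phi$ are bounded in $C^2$.
\item Equations \eqref{E:eik} hold for $g=g(\Psi)$, and $Bu\approx B\ub\approx-g^{-1}(\dd u,\dd\ub)\approx1$.
\item The values of $\dd u$ and $\dd\ub$ on $\Gamma$ are determined by $\iota$ and $\p^{\le1}\Psi|_\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend each face of $\iota$ smoothly a little beyond its ends, with controlled $C^3$ norm. Since $\iota$ is bi-Lipschitz, the spheres $\iota(u,0,\cdot)$ are uniformly transversal to the generators of $\Hb$, and hence uniformly spacelike. Each has two future null normals with time component $1$, and these are uniformly distinct. One is parallel to $\p_u\iota$. Call the other one $L$. It is bounded in $C^2$, and $m:=-g(L,\p_u\iota)\approx1$. By continuity, $L$ extends with these bounds to the spheres slightly beyond the ends.

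Consider the null geodesic that leaves $\iota(u,0,\theta)$ with velocity $L$, and let $k$ be its affinely parametrized tangent. Let $X(u,\ell,\theta)$ be the point that it reaches after Cartesian time $\iota^0(0,\ell,\theta)-\iota^0(0,0,\theta)$. With $t$ as the parameter, null geodesics solve an ODE with $C^2$-bounded coefficients for the position and the direction $n\in\Stwo$. Hence $X$ is smooth and $C^2$-bounded on a fixed neighborhood of $[0,a]\times[0,b]\times\Stwo$, and $k^0\approx1$. The generators of $\HH$ are null geodesics, so $X=\iota$ on $Q_0$.

In a family of null geodesics, the inner product of $k$ with a variation field is constant along each geodesic. A change of parameter adds a multiple of $k$ to the variation field and does not affect this. Thus
\begin{equation}\label{E:gauss}
g(k,\p_uX)=-m,\qquad g(k,\p_\ell X)=0,\qquad g(k,\p_\theta X)=0 .
\end{equation}
In particular, $\p_uX$ is uniformly transversal to $\HH$. Along $\Hb$, the vector $\p_\ell X$ is comparable to $L$, so it is uniformly transversal to $\Hb$. Lemma~\ref{L:ift} applies with $E=Q_0$, and we define $(u,\ell,\theta):=X^{-1}$. By \eqref{E:gauss}, $\dd u=-m^{-1}g(k,\cdot)$. This gives the first and third equations of \eqref{E:eik}, and $Bu=k^0/m\approx1$. It also gives (c) for $u$: on $\Hb$ we have $k=L$, and on $\HH$ the field $k$ is determined by the Christoffel symbols along $\HH$.

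Define $\ub$ in the same way, with the two faces exchanged. Then $(u,\ub,\theta)=\iota^{-1}$ on $\Gamma$. The differential of this map is uniformly invertible on $\HH$, because it equals $\dd\iota^{-1}$ on $T\HH$ and $Bu\approx1$. The same holds on $\Hb$. Lemma~\ref{L:ift} with $E=\Gamma$ now gives (a). Finally, $\dd u$ and $\dd\ub$ are uniformly independent future null covectors, so $-g^{-1}(\dd u,\dd\ub)\approx1$.
\end{proof}

\section{Transversal Derivatives, the Constraints, and Corner Compatibility}\label{S:jets}

Fix smooth coordinates $(y,\yb,\theta)$ near $\Gamma$ that equal $\iota^{-1}$ on $\Gamma$. For example, apply Prop.\,\ref{P:coords} to any extension of $\mathring\Psi$. By \eqref{E:kernel}, the expression $z_L\cdot\PP(\Psi)$ on $\HH$ contains only tangential derivatives. Its vanishing is the \emph{constraint} on $\HH$. Explicitly, it reads
\begin{equation}\label{E:constraint}
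L\rho+c^{-2}q\,Ls+c^{-1}n\cdot Lv+(\delta^{ij}-n^in^j)\p_iv^j=0 .
\end{equation}
A \emph{formal solution along $\HH$} is a formal power series $\sum_m y^m\Psi_m/m!$, with $\Psi_m\in C^\infty(\HH)$ and $\Psi_0=\mathring\Psi$, that solves $\PP(\Psi)=0$. Let $\sigma_m$ be the $\rho$-component of $\Psi_m$. We call the formal solution \emph{matched} if $\sigma_m=\p_y^m\mathring\rho$ on $\Sph_{0,0}$ for all $m$, where the right side is computed from the data on $\Hb$. The same definitions and the next lemma apply with $\HH$ and $\Hb$ exchanged.

\begin{lemma}[The transversal derivatives]\label{L:formal}
Assume \eqref{E:constraint}. For any formal solution, $\sigma_1$ solves a Riccati equation along the generators of $\HH$, whose coefficients are determined by the data. If the solution of this equation with initial value $\p_y\mathring\rho$ stays finite on $\HH$, then there is exactly one matched formal solution along $\HH$.
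\end{lemma}

\begin{proof}
Applying $\p_y^m$ to the equation and setting $y=0$, we get
\begin{equation}\label{E:rec}
A[\dd y]\Psi_{m+1}+G_m=0,
\end{equation}
where $G_m$ is built from $\Psi_0,\dots,\Psi_m$ and their tangential derivatives. By \eqref{E:kernel}, this can be solved for $\Psi_{m+1}$ if and only if $z_L\cdot G_m=0$. The solutions are then $\Psi_{m+1}=\Psi_{m+1}'+\sigma_{m+1}z_L$, where $\Psi'_{m+1}$ is the unique solution with zero $\rho$-component and $\sigma_{m+1}$ is arbitrary.

For $m=0$, the solvability condition is \eqref{E:constraint}. For $m\ge1$, substitute $\Psi_m=\Psi'_m+\sigma_mz_L$ into it. The terms in which $\sigma_m$ is differentiated add up to $z_L\cdot A[\dd\sigma_m]z_L=2c^2L\sigma_m$. So the condition takes the form
\[
L\sigma_m=P_m(\sigma_m),
\]
where $P_m$ is a polynomial whose smooth coefficients are determined by $\Psi_0,\dots,\Psi_{m-1}$. Each term of \eqref{E:rec} carries at most $m+1$ derivatives $\p_y$ in total. Hence $P_1$ has degree at most two, and $P_m$ has degree at most one for $m\ge2$. Linear ODEs can be solved along all of $\HH$, and the lemma follows by induction.
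\end{proof}

\begin{definition}[Admissible data]\label{D:adm}
Characteristic initial data are \emph{admissible} if the following hold.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The constraints are satisfied on $\HH$ and on $\Hb$.
\item The solutions of the two Riccati equations stay finite on $\HH$ and on $\Hb$.
\item (Corner compatibility.) For the matched formal solution along $\HH$ and every $m$, the $(v,s)$-components of $\Psi_m$ on $\Sph_{0,0}$ equal $\p_y^m(\mathring v,\mathring s)$, computed from the data on $\Hb$.
\end{enumerate}
\end{definition}

\begin{remark}[The conditions are necessary]\label{R:nec}
Suppose that a smooth function takes the data and that $\PP$ of it is flat on $\Gamma$. Then its Taylor series are matched formal solutions, so the data are admissible. The next proposition is the converse. In particular, admissibility does not depend on the coordinates $(y,\yb,\theta)$. Condition (ii) can always be arranged by decreasing $a$ and $b$.
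\end{remark}

\begin{proposition}[The approximate solution]\label{P:approx}
For admissible data, the two matched formal solutions agree to all orders on $\Sph_{0,0}$. They thus define every Cartesian derivative $\p^I\Psi$ on $\Gamma$. Set
\begin{equation}\label{E:Lambda}
\Lambda:=\Lgeo+\sup_\Gamma|\p^{\le6}\Psi| .
\end{equation}
There is $\Psi_*\in C_c^\infty(\R^{1+3})$ that has these derivatives on $\Gamma$ and satisfies $\|\Psi_*\|_{C^6}\le C(\Lambda)$. In particular, $\PP(\Psi_*)$ is flat on $\Gamma$.
\end{proposition}

\begin{proof}
Expand both formal solutions at $\Sph_{0,0}$ as power series in $(y,\yb)$ with coefficients in $C^\infty(\Stwo)$. Both series solve $\PP(\Psi)=0$. By matching and (iii), they have the same restriction to $\yb=0$. By matching, their $\rho$-components have the same restriction to $y=0$. Now read the recursion of Lemma~\ref{L:formal} along $\Hb$ with functions replaced by power series in $y$. An ODE in $y$ has only one power series solution with a given initial value. So the two series are equal.

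Let $\phi^I$ be the resulting derivatives on $\Gamma$. They are continuous, and $\dd\phi^I=\sum_\alpha\phi^{I+e_\alpha}\dd x^\alpha$ along each face. Any $p,p'\in\Gamma$ are joined in $\Gamma$ by a piecewise smooth curve of length at most $C(\Lambda)|p-p'|$. Integrating $m-|I|$ times along this curve, we bound $R_m^I(p,p')$ by $C(m,\Lambda)$ times the largest oscillation on the curve of the $\phi^J$ with $|J|=m$. Thus \ref{T3} gives a smooth extension $\Psi_{(\infty)}$, and a $C^6$ extension $\Psi_{(6)}$ that is smooth off $\Gamma$ and has norm at most $C(\Lambda)$.

Take cutoffs $\chi_\eta$ that equal $1$ near $\Gamma$, are supported in $\{\dG<\eta\}$, and satisfy $|\p^j\chi_\eta|\le C_j\eta^{-j}$. The difference $\Psi_{(\infty)}-\Psi_{(6)}$ vanishes on $\Gamma$ with six derivatives, so $\chi_\eta(\Psi_{(\infty)}-\Psi_{(6)})\to0$ in $C^6$ as $\eta\to0$. For small $\eta$, let $\Psi_*$ be $\Psi_{(6)}+\chi_\eta(\Psi_{(\infty)}-\Psi_{(6)})$ multiplied by $\chi_1$.
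\end{proof}

\section{Existence in a Neighborhood of the Initial Null Hypersurfaces}\label{S:exist}

From now on the data are admissible. In this section, implicit constants depend only on $\Lambda$.

\begin{proposition}[Existence]\label{P:exist}
There are $\delta=\delta(\Lambda)>0$ and $\Psi\in C^\infty(\R^{1+3})$ such that $\|\Psi\|_{C^3}\lesssim1$, the difference $\Psi-\Psi_*$ is flat on $\Gamma$, and $\PP(\Psi)=0$ on $\M:=\Phi(Q_\delta)$. Here $\Phi$ is the map that Prop.\,\ref{P:coords} associates with $\Psi$.
\end{proposition}

\begin{proof}
Fix $K=K(\Lambda)\ge\|\Psi_*\|_{C^3}+1$, and let $r,\delta_0$ be the corresponding constants of Prop.\,\ref{P:coords}. A point of $Q_{\delta_0}$ is at distance $\min(u,\ub)$ from $Q_0$. Hence there is $\kappa=\kappa(\Lambda)>0$ such that the coordinates of \emph{any} $\Psi$ as in that proposition satisfy
\begin{equation}\label{E:kappa}
\min(u,\ub)\ge2\kappa\,\dG\quad\text{on }\Phi(Q_{\delta_0}).
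\end{equation}
Let $u_*,\ub_*$ be the eikonal functions of $\Psi_*$, which are defined on $\{\dG<4r\}$. For $0<\varepsilon\le r/2$, put
\[
W:=\{\dG\le\varepsilon,\ \min(u_*,\ub_*)\ge\kappa\,\dG\},\qquad
O:=\{\dG<2\varepsilon,\ \min(u_*,\ub_*)>0\}.
\]
We will solve the equations on $W$ with a forcing term that vanishes outside $O$.

\medskip
\noindent\textbf{Step 1: The forcing term.}
Let $F:=\PP(\Psi_*)$. It is flat on $\Gamma$ and bounded in $C^5$, so $|\p^jF|\lesssim\dG^{5-j}$ for $j\le5$. Since $u_*$ and $\ub_*$ are Lipschitz, $\dist(\cdot,O^c)\gtrsim\dG$ on $W$. Take a smooth function $\psi$ with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. Using \ref{T4}, define
\[
\zeta:=\psi\big(C\Delta_{O^c}/\Delta_\Gamma\big)\quad\text{off }\Gamma,
\]
with $C=C(\Lambda)$ so large that $\zeta=1$ on $W\setminus\Gamma$. On the support of $\p\zeta$ the two distances are comparable, so $|\p^j\zeta|\le C_j(\Lambda)\dG^{-j}$ for all $j$. Hence $f:=\zeta F$, extended by zero to $\Gamma$, is smooth. It equals $F$ on $W$, vanishes outside $O$, and satisfies $|\p^jf|\lesssim\varepsilon^{5-j}$ for $j\le5$. Since $O$ has volume $\lesssim\varepsilon$,
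\begin{equation}\label{E:small}
\|f\|_{H^5(\R^{1+3})}+\|f\|_{C^2}\lesssim\varepsilon^{1/2}.
\end{equation}

\medskip
\noindent\textbf{Step 2: A small-data Cauchy problem.}
Consider
\begin{equation}\label{E:w}
\PP(\Psi_*+w)=F-f,
\end{equation}
that is, $A^\alpha(\Psi_*+w)\p_\alpha w=-\big(A^\alpha(\Psi_*+w)-A^\alpha(\Psi_*)\big)\p_\alpha\Psi_*-f$. Since $\|\Psi_*\|_{C^6}\lesssim1$, the usual energy estimate on $\R^3$ gives
\begin{equation}\label{E:H5}
\frac{\dd}{\dd t}\sum_{j\le5}\int_{\R^3}\nabla^jw\cdot A^0(\Psi_*+w)\nabla^jw\lesssim\|w\|_{H^5}^2+\|f(t)\|_{H^5}^2\qquad\text{while }\|w\|_{H^5}\le1 .
\end{equation}
By \eqref{E:diff}, $w$ also solves a linear system with principal part $A^\alpha(\Psi_*)\p_\alpha$ and source $-f$. So its support spreads at speed $\lesssim1$.

Choose times $t_0<\dots<t_M$, with $M\lesssim1$, such that $\{\dG\le4r\}\subset\{t_0<t<t_M\}$. Make the steps so short that a signal starting in $\{\dG\le2r\}$ stays in $\{\dG\le3r\}$ for the duration of one step. Fix a cutoff $\chi$, with $\|\chi\|_{C^5}\lesssim1$, that equals $1$ on $\{\dG\le r\}$ and is supported in $\{\dG<2r\}$. Solve \eqref{E:w} on the successive intervals $[t_j,t_{j+1}]$, with data
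\[
w(t_0)=0,\qquad w(t_j^+)=\chi\,w(t_j^-)\quad(1\le j<M).
\]
The number of steps does not depend on $\varepsilon$. By \ref{T1}, \eqref{E:small}, \eqref{E:H5} and Gr\"onwall's inequality, for small $\varepsilon$ the solution exists up to time $t_M$ and satisfies $\|w(t)\|_{H^5}\lesssim\varepsilon^{1/2}$. It is supported in $\{\dG\le3r\}$. Sobolev embedding, and the equation for the time derivatives, give $|\p^{\le3}w|\lesssim\varepsilon^{1/2}$.

In $\{\dG<r\}$, the function $w$ is continuous across each slice $\{t=t_j\}$. Equation \eqref{E:w} expresses all its time derivatives through spatial ones, so it is smooth there. Take a cutoff $\chi'$, with $\|\chi'\|_{C^3}\lesssim1$, that equals $1$ near $\{\dG\le r/2\}$ and is supported in $\{\dG<r\}$. Then $\Psi:=\Psi_*+\chi'w$ is smooth, and $\PP(\Psi)=0$ on $W$. We now fix $\varepsilon=\varepsilon(\Lambda)$ so small that $\|\Psi\|_{C^3}\le K$.

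\medskip
\noindent\textbf{Step 3: The data are attained.}
Let $\mathcal O_j:=\{\dG<4r,\ u_*<0,\ t_j<t<t_{j+1}\}$. On this set $f=0$, so $\PP(\Psi_*+w)=\PP(\Psi_*)$. On the boundary parts $\{u_*=0\}$ and $\{t=t_{j+1}\}$, the outward conormals $\dd u_*$ and $\dd t$ are future causal for $g(\Psi_*)$. Near $\{\dG=4r\}$ we have $w=0$. Lemma~\ref{L:dod} and induction on $j$ show that $w=0$ wherever $u_*<0$. Likewise, $w=0$ wherever $\ub_*<0$. Every point of $\Gamma$ is a limit of such points, so $w$ is flat on $\Gamma$.

\medskip
\noindent\textbf{Step 4: The double-null region lies in $W$.}
Prop.\,\ref{P:coords} now applies to $\Psi$ and gives $u,\ub,\Phi$. By part (c) and Taylor's theorem, $|u-u_*|+|\ub-\ub_*|\lesssim\dG^2$. On $\Phi(Q_\delta)$, inequality \eqref{E:kappa} then gives
\[
\dG\le\delta/(2\kappa),\qquad\min(u_*,\ub_*)\ge2\kappa\,\dG-C\dG^2 .
\]
Hence $\Phi(Q_\delta)\subset W$ for a sufficiently small $\delta=\delta(\Lambda)$.
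\end{proof}

\section{Energy Estimates}\label{S:energy}

Let $\Psi$, $\delta$ and $\M$ be as in Prop.\,\ref{P:exist}. In this section, implicit constants depend only on $\Lambda$ and on the order $k$ of differentiation. Since $\delta$ is fixed in terms of $\Lambda$, the Lipschitz character of $\M$ is controlled by $\Lambda$.

\subsection{The Modified Fluid Variables and the Energies}

Put $\beta:=e^{-\rho}q$. Following \cite{Speck}, define
\begin{gather*}
\Omega:=e^{-\rho}\curl v,\qquad S:=\nabla s,\\
\CC:=e^{-\rho}\big(\curl\Omega+\beta c^{-2}(S\cdot\nabla v-S\dive v)\big),\qquad
\DD:=e^{-2\rho}(\dive S-S\cdot\nabla\rho).
\end{gather*}
Let $Z:=(\Psi,\Omega,S)$, so that $\|Z\|_{C^2}\lesssim1$. The definitions, the curl of the velocity equation, and the gradient of the entropy equation give
\begin{equation}\label{E:divcurl}
\begin{aligned}
B\Omega&=\Omega\cdot\nabla v+\beta\,\nabla\rho\times S, &\qquad BS&=-S^j\nabla v^j,\\
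\dive\Omega&=-\Omega\cdot\nabla\rho, & \dive S&=e^{2\rho}\DD+S\cdot\nabla\rho,\\
\curl\Omega&=e^\rho\CC-\beta c^{-2}(S\cdot\nabla v-S\dive v), & \curl S&=0 .
\end{aligned}
\end{equation}
Let $\Box:=(g^{-1})^{\alpha\gamma}\p_\alpha\p_\gamma$. We write $\equiv$ for equality up to sums of terms $\phi(Z)\p Z$ and $\phi(Z)\p Z\,\p Z$ with $\phi$ smooth.

\begin{lemma}[Wave and transport equations]\label{L:wave}
On $\M$ we have $\Box\Psi\equiv0$, $B\CC\equiv0$ and $B\DD\equiv0$.
\end{lemma}

\begin{proof}
We have $\Box\Psi\equiv c^2\Delta\Psi-B^2\Psi$. Now $B^2s=0$, $\Delta s=\dive S\equiv0$, and
\[
B^2\rho\equiv-\dive Bv\equiv c^2\Delta\rho,\qquad
B^2v\equiv-c^2\nabla B\rho=c^2\Delta v+c^2\curl(e^\rho\Omega)\equiv c^2\Delta v .
\]
Next, both $B\dive S$ and $B(S\cdot\nabla\rho)$ are $\equiv-S\cdot\nabla\dive v$, so $B\DD\equiv0$. Finally, $\curl(\Omega\cdot\nabla v)\equiv\Omega\cdot\nabla(e^\rho\Omega)\equiv0$. Therefore
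\[
B\curl\Omega\equiv\beta\big((S\cdot\nabla)\nabla\rho-S\Delta\rho\big),\qquad
B(S\cdot\nabla v-S\dive v)\equiv-c^2\big((S\cdot\nabla)\nabla\rho-S\Delta\rho\big),
\]
so $B\CC\equiv0$.
\end{proof}

\begin{definition}[Energies]\label{D:energies}
For $k\ge1$, define the energy density and, on sound cones, the flux density by
\[
\ee_k:=|\p^k\Psi|^2+|\p^{k-1}(Z,\CC,\DD)|^2,\qquad
\ff_k:=|\tp\p^{k-1}\Psi|^2+|\p^{k-1}(Z,\CC,\DD)|^2 .
\]
Let $\Sigma$ range over the level sets of $u+\ub$ in $\M$, $\mathcal N$ over those of $u$ and those of $\ub$, and $\Sph$ over the spheres on which $u$ and $\ub$ are both constant. The total energy and the size of the data are
\begin{align*}
\mathbb E_k&:=\int_\M|\p^kZ|^2+\sup_\Sigma\int_\Sigma\ee_k+\sup_{\mathcal N}\int_{\mathcal N}\ff_k+\sup_{\Sph}\int_{\Sph}|\p^{k-1}(\Omega,S)|^2,\\
\mathbb I_k&:=\sum_{j=1}^k\Big(\int_\Gamma\ff_j+\sup_{\Sph\subset\Gamma}\int_{\Sph}|\p^{j-1}(\Omega,S)|^2\Big).
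\end{align*}
\end{definition}

The first term of $\mathbb E_k$ contains $\p^k(\Omega,S)$. This is the gain of one derivative.

\subsection{Estimates at Every Order}

\begin{proposition}[Energy estimates]\label{P:energy}
For every $k\ge1$,
\begin{equation}\label{E:energy}
\mathbb E_k\lesssim\mathbb I_k,\qquad\|\p^{\le k}Z\|_{L^2(\M)}\lesssim\|\p^{\le k}Z\|_{L^2(\Gamma)} .
\end{equation}
\end{proposition}

\begin{proof}
Write $\|Z\|_j$ for the $H^j(\M)$ norm, and put $\mathbb L:=\mathbb I_k+\|Z\|_{k-1}\|Z\|_k$. The main task is to prove $\mathbb E_k\lesssim\mathbb L$. We work on an arbitrary rectangle $\Rect=\Phi([0,u_1]\times[0,\ub_1]\times\Stwo)\subset\M$. Its four faces are sound cones. The two past faces lie in $\Gamma$, and the two future faces meet in a sphere $\Sph_1$. We use the weight $\varpi:=e^{-\lambda t}$, with $\lambda\ge1$. Only the constants written $C_\lambda$ depend on $\lambda$.

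\medskip
\noindent\textbf{Step 1: Remainders.}
We write $h$ for any sum of terms
\[
\phi(Z)\,\p^{i_1}Z\cdots\p^{i_l}Z,\qquad l\ge1,\quad1\le i_j\le k-1,\quad i_1+\dots+i_l\le k+1 .
\]
Then $\|h\|_{L^2(\M)}\lesssim\|Z\|_{k-1}$. Indeed, factors of order at most $2$ are bounded, which settles the case where at most one factor has higher order. If two or more factors have higher order, they are derivatives of $\p^2Z$ of total order at most $k-3$, and \ref{T2} applies with $Y=\p^2Z$. The same bound with $k+1$ in place of $k$ gives $\|\p h\|_{L^2(\M)}\lesssim\|Z\|_k$.

The $u$-lines and $\ub$-lines in $Q_\delta$ have length at least $\delta$. Integration along them gives the trace inequality $\int_{\p\Rect}\varphi^2\lesssim\|\varphi\|_{L^2(\M)}\|\varphi\|_{H^1(\M)}$. Hence
\begin{equation}\label{E:rem}
\int_\M|h|^2+\int_{\p\Rect}\big(|h|^2+|\p^{k-1}Z|^2\big)\lesssim\|Z\|_{k-1}\|Z\|_k\le\mathbb L .
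\end{equation}

\medskip
\noindent\textbf{Step 2: The hyperbolic estimate.}
Let $|I|=k-1$. Differentiating the equations of Lemma~\ref{L:wave}, we get
\[
|\Box\p^I\Psi|+|B\p^I(Z,\CC,\DD)|\lesssim|\p^kZ|+|h| .
\]
For a scalar $\varphi$, consider the current
\[
\mathbf J[\varphi]:=\tfrac12\big((B\varphi)^2+c^2|\nabla\varphi|^2\big)B-c^2(B\varphi)\nabla\varphi .
\]
Its Cartesian divergence is $-B\varphi\,\Box\varphi+O(|\p\varphi|^2)$. On a sound cone, with $\p_n:=n\cdot\nabla$ and the conormal normalized by $\xi(B)=1$,
\[
\xi(\mathbf J[\varphi])=\tfrac12\big((L\varphi)^2+c^2|\nabla\varphi-n\,\p_n\varphi|^2\big)\approx|\tp\varphi|^2 .
\]
Let $\mathbf J$ be the sum of $\mathbf J[\varphi]$ over the components $\varphi$ of $\p^{k-1}\Psi$, plus $|\p^{k-1}(Z,\CC,\DD)|^2B$. Then $\mathbf J^0\approx\ee_k$, the future-directed flux density of $\mathbf J$ through each face is comparable to $\ff_k$, and
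\begin{equation}\label{E:divJ}
|\p_\alpha\mathbf J^\alpha|\lesssim\ee_k+\ee_k^{1/2}\big(|\p^kZ|+|h|\big).
\end{equation}
Apply the divergence theorem to $\varpi\mathbf J$ on $\Rect$, and use Young's inequality. For large $\lambda$, we obtain
\begin{equation}\label{E:hyp}
\lambda\int_\Rect\varpi\,\ee_k+\int_{\p\Rect}\varpi\,\ff_k\le\frac C\lambda\int_\Rect\varpi|\p^kZ|^2+C_\lambda\mathbb L .
\end{equation}

\medskip
\noindent\textbf{Step 3: A cancellation on sound cones.}
Let $V$ be $\p^I\Omega$ or $\p^IS$, with $|I|=k-1$. On a face of $\Rect$ with generator $L=B+cn$, define
\[
TV:=-c^{-1}BV-n\dive V+n\times\curl V .
\]
We claim that
\begin{equation}\label{E:cancel}
|TV|^2\lesssim\ff_k+|h|^2 .
\end{equation}
Up to remainders $h$, the quantities $BV$, $\dive V$ and $\curl V$ are given by the right sides of \eqref{E:divcurl}, with $\p^I$ applied to the factors $\nabla\rho$, $\nabla v$, $\CC$ and $\DD$. Let $\xi$ be the conormal of the face with $\vec\xi=n$. The vectors $\p_\alpha-\xi_\alpha\p_n$ are tangent to the face, and $A^\alpha\p_\alpha\p^I\Psi=h$. Hence $A[\xi]\p_n\p^I\Psi=O(\ff_k^{1/2}+|h|)$. By \eqref{E:kernel}, $\p_n\p^I\Psi=\sigma z_L$ for some scalar $\sigma$, up to an error of the same size. Modulo such errors, we may therefore drop $\p^I(\CC,\DD)$ and substitute
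\[
\nabla\p^I\rho=\sigma n,\qquad\p_i\p^Iv^j=c\sigma n^in^j .
\]
For $V=\p^IS$, this gives $BV=-c\sigma(S\cdot n)n$, $\dive V=\sigma\,S\cdot n$ and $\curl V=0$. For $V=\p^I\Omega$, it gives
\[
BV=c\sigma(\Omega\cdot n)n+\beta\sigma\,n\times S,\qquad
\dive V=-\sigma\,\Omega\cdot n,\qquad
\curl V=\beta c^{-1}\sigma\big(S-(S\cdot n)n\big).
\]
In both cases these values make $TV=0$, which proves \eqref{E:cancel}.

\medskip
\noindent\textbf{Step 4: The elliptic estimate.}
We start from the flat identity
\begin{equation}\label{E:hodge}
|\nabla V|^2=|\dive V|^2+|\curl V|^2+\dive U,\qquad U:=V\cdot\nabla V-V\dive V .
\end{equation}
Since $V\cdot\nabla V=\frac12\nabla|V|^2-V\times\curl V$ and $\p_n=c^{-1}(L-B)$, on each face we have
\[
n\cdot U=\frac1{2c}L|V|^2+V\cdot TV .
\]
Multiply \eqref{E:hodge} by $\varpi$, which commutes with $\dive$, and integrate over $\Rect$. A future conormal of a face has spatial part in the direction $-n$. So the outward flux density of the spatial field $U$ is $-\mu\,n\cdot U$ on the future faces and $+\mu\,n\cdot U$ on the past faces, where $\mu\approx1$. By Prop.\,\ref{P:coords}, $\mu$ and $L$ are bounded in $C^1$, and $L$ is uniformly transversal to the spheres.

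Now integrate $L|V|^2$ by parts on each face. This produces a term at most $C_\lambda\int_{\p\Rect}|V|^2$, and integrals of $\varpi|V|^2$ over the four corner spheres. The sphere $\Sph_1$ is the later end of both future faces, so its integral has a negative sign. The other three spheres lie in $\Gamma$, and their integrals are at most $C_\lambda\mathbb I_k$. Therefore
\[
\int_\Rect\varpi|\nabla V|^2+\int_{\Sph_1}\varpi|V|^2\le C\int_\Rect\varpi\big(|\dive V|^2+|\curl V|^2\big)+C\int_{\p\Rect}\varpi|TV|^2+C_\lambda\mathbb L .
\]
By \eqref{E:divcurl}, $|BV|^2+|\dive V|^2+|\curl V|^2\lesssim\ee_k+|h|^2$. Also, $BV$ and $\nabla V$ control $\p V$. Summing over $V$ and using \eqref{E:rem} and \eqref{E:cancel}, we arrive at
\begin{equation}\label{E:ell}
\int_\Rect\varpi|\p^kZ|^2+\int_{\Sph_1}\varpi|\p^{k-1}(\Omega,S)|^2\le C\int_\Rect\varpi\,\ee_k+C\int_{\p\Rect}\varpi\,\ff_k+C_\lambda\mathbb L .
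\end{equation}

\medskip
\noindent\textbf{Step 5: Conclusion.}
Insert \eqref{E:hyp} into \eqref{E:ell}, and fix $\lambda$ so large that the term with $1/\lambda$ is absorbed. Then $\varpi\approx1$, and the left sides of both inequalities are $\lesssim\mathbb L$. The region $\M$ is a union of two rectangles. Each $\mathcal N$ and each $\Sph$ lies in $\Gamma$, or is a future face or the top sphere of a rectangle. This bounds $\int_\M\ee_k$ and three of the four terms of $\mathbb E_k$. For the fourth, apply the divergence theorem to $\mathbf J$ on $\M\cap\{u+\ub\le\tau\}$ and use \eqref{E:divJ}. The flux through the future null faces is nonnegative, and $(\dd u+\dd\ub)(\mathbf J)\approx\ee_k$ because the two families of cones are uniformly transversal. Thus
\begin{equation}\label{E:closed}
\mathbb E_k\lesssim\mathbb I_k+\|Z\|_{k-1}\|Z\|_k .
\end{equation}

By \eqref{E:divcurl}, the current $\Psi\cdot A^\alpha\Psi+|(\Omega,S)|^2B^\alpha$ has divergence $O(|Z|^2)$. The weighted divergence theorem gives $\|Z\|_0^2\lesssim\int_\Gamma|Z|^2\le\mathbb I_1$. Since $\|Z\|_k^2\le\|Z\|_{k-1}^2+\mathbb E_k$, the first estimate in \eqref{E:energy} follows from \eqref{E:closed} by Young's inequality and induction on $k$.

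For the second estimate, note that $|\p^{\le k-1}(\CC,\DD)|\lesssim|\p^{\le k}Z|+|h|$. By \eqref{E:rem} and the trace inequality from $\Gamma$ to its spheres, $\mathbb I_k\lesssim\int_\Gamma|\p^{\le k}Z|^2+\|Z\|_{k-1}\|Z\|_k$. So \eqref{E:closed} holds with $\int_\Gamma|\p^{\le k}Z|^2$ in place of $\mathbb I_k$, and the same induction applies.
\end{proof}

\section{The Main Theorem and a Continuation Criterion}\label{S:main}

\subsection{Local Existence and Uniqueness}

\begin{theorem}[Main theorem]\label{T:main}
Let $(\iota,\mathring\Psi)$ be admissible characteristic initial data in the sense of Def.\,\ref{D:adm}, and let $\Lambda$ be as in \eqref{E:Lambda}. There are a number $\delta>0$, depending only on $\Lambda$ and the equation of state, and a smooth diffeomorphism $\Phi$ of $Q_\delta$ onto a set $\M\subset\R^{1+3}$, with $\Phi|_{Q_0}=\iota$, such that the following hold.
\begin{enumerate}[label=\textup{\arabic*.}]
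\item Equations \eqref{E:euler} have a $C^\infty$ solution $\Psi$ on $\M$ with $\Psi|_\Gamma=\mathring\Psi$. It is the only $C^1$ solution on $\M$ with these data.
\item The components $(u,\ub,\theta)$ of $\Phi^{-1}$ are the only smooth solutions of \eqref{E:eik} on $\M$ that equal $\iota^{-1}$ on $\Gamma$. The covectors $\dd u$ and $\dd\ub$ are everywhere independent, and $Bu,B\ub>0$. The joint level sets of $u$ and $\ub$ are spacelike, and $\theta$ maps each of them diffeomorphically onto $\Stwo$.
\item The energy estimates \eqref{E:energy} hold for every $k\ge1$, with constants that depend only on $k$, $\Lambda$ and the equation of state.
\end{enumerate}
\end{theorem}

\begin{proof}
Props.\,\ref{P:coords}, \ref{P:exist} and \ref{P:energy} give everything except uniqueness. (The spheres are spacelike because they have two independent null normals.) The boundary of $\M$ consists of $\Gamma$ and of faces with outward conormal $\dd u$ or $\dd\ub$. So Lemma~\ref{L:dod} gives the uniqueness of $\Psi$.

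Let $u+z$ be another smooth solution of the eikonal equation, with $z|_\Gamma=0$. Then
\[
2g^{-1}(\dd u,\dd z)+g^{-1}(\dd z,\dd z)=0 .
\]
On $\Hb$, the covector $\dd z$ is a multiple of $\dd\ub$, and the equation forces this multiple to vanish. Differentiating the equation gives $|L\p z|\le C|\p z|$, where $L$ generates the level sets of $u$. Every integral curve of $L$ runs back to $\Hb$ within $\M$. Hence $\p z=0$, and $z=0$. The argument for $\ub$ is the same. Finally, $\theta$ is constant on the integral curves of $L$, so it is determined by its values on $\Hb$.
\end{proof}

\begin{remark}[Comparison with the statement of Speck and Yu]\label{R:compare}
Theorem~\ref{T:main} contains \cite[Theorem~14.1]{SY}, with $(a,b)=(\hat u,\hat{\ub})$ in the notation of that paper.

\emph{The data.} The Euler constraints of \cite{SY} are \eqref{E:constraint}, once $Bs=0$ is used to remove the transversal derivative of $s$. The lengths $\hat u,\hat{\ub}$ are chosen there so that Def.\,\ref{D:adm}(ii) holds, and the corner conditions of \cite[Sect.~6.3]{SY} write out Def.\,\ref{D:adm}(iii). In any case, Remark~\ref{R:nec} shows that our conditions hold for all data that launch a smooth solution.

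\emph{The norms.} Give a transversal derivative weight $2$ and a tangential one weight $1$. For some $N\ge17$, the hypotheses of \cite[Sect.~10.1]{SY} bound in $L^2(\Gamma)$ the derivatives of $\Psi$ up to weight $N$, of $\DD$ up to weight $N-2$, and of $\p\CC$ up to weight $N-4$, as well as $\CC$ itself. As in \cite{SY}, we pass between frame and Cartesian derivatives on $\Gamma$ with constants that depend on the initial frame. For $2k+1\le N$, these hypotheses then bound $\p^{\le k}\Psi$, $\tp\p^{\le k}\Psi$ and $\p^{\le k-1}(\CC,\DD)$ in $L^2(\Gamma)$. By the Sobolev and trace inequalities on $\Gamma$, they bound $\sup_\Gamma|\p^{\le6}\Psi|$ and $\mathbb I_k$. Thus our $\delta$, like that of \cite{SY}, is controlled by these norms and by the initial embeddings. It does not depend on $N$.

\emph{The energies.} By Prop.\,\ref{P:coords}, the geometric measures and null frames are uniformly comparable to the Euclidean ones. Hence $\sum_{j\le k}\mathbb E_j$ dominates the slice energies, null fluxes and spacetime energies of order $k$ that the theorem of Speck and Yu bounds for $k\le(N-1)/2$. Our constant takes the place of their exponential factor, which is also a function of the bounds on the data.
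\end{remark}

\subsection{Continuation Criterion}

For $0<\delta_1<b$ and $0<\delta_2<a$, let $Q_{\delta_1,\delta_2}:=\big(([0,a]\times[0,\delta_1])\cup([0,\delta_2]\times[0,b])\big)\times\Stwo$. The next result corresponds to \cite[Theorem~14.2]{SY}.

\begin{theorem}[Continuation criterion]\label{T:cont}
Let $\Phi$ be a smooth diffeomorphism of $Q_{\delta_1,\delta_2}$ onto its image. Let $\Psi$ be a smooth solution of \eqref{E:euler} in the interior of the image, whose derivatives of each order are bounded. Suppose that $\Phi^{-1}=(u,\ub,\theta)$ solves \eqref{E:eik}, with $Bu,B\ub>0$. Then, for some $\varepsilon>0$, $\Phi$ and $\Psi$ extend with the same properties to $Q_{\delta_1+\varepsilon,\delta_2+\varepsilon}$ and its image. The extension is unique in the sense of Theorem~\ref{T:main}.
\end{theorem}

\begin{proof}
The solution extends smoothly to the boundary. Let $\Gamma'$ be the image of $\{u=\delta_2,\ \ub\ge\delta_1\}\cup\{\ub=\delta_1,\ u\ge\delta_2\}$. Shift $u$ and $\ub$, and relabel the angles on the second face so that they are constant along its generators. Then $\Gamma'$ carries characteristic data, which are admissible by Remark~\ref{R:nec}. Theorem~\ref{T:main} gives a solution and eikonal functions to the future of $\Gamma'$. There we define $\theta$ by transport from its original values on the second face.

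The old and new fluids agree to infinite order on $\Gamma'$, by Lemma~\ref{L:formal}. Let $z$ be the difference of smooth extensions of the old and new $u$, and let $Y$ be the sum of their $g$-gradients. Then $z=0$ on $\Gamma'$, and $Yz$ is flat there. The field $Y$ is transversal to the second face, so $z$ is flat on that face. On the first face, $Y$ is a nonzero multiple of the generator. So the successive transversal derivatives of $z$ solve homogeneous linear ODEs with zero initial values, and $z$ is flat there too. The same argument applies to $\ub$, and then to $\theta$ with $Y$ the gradient of $u$.

Hence $\Phi$ and $\Psi\circ\Phi$ glue smoothly. The glued map is a local diffeomorphism that is injective on the compact set $Q_{\delta_1,\delta_2}$. It is therefore injective on $Q_{\delta_1+\varepsilon,\delta_2+\varepsilon}$ for small $\varepsilon$. Uniqueness follows as in Theorem~\ref{T:main}.
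\end{proof}

\end{document}
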